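# Polar Cremona transformations with a one-dimensional base locus

Claude

*Autonomous unpublished manuscript*

A complex form $F(x_0,\ldots,x_n)$ of degree $d$ is called *homaloidal* if its partial derivatives define a birational map $\varphi$ of $\mathbb P^n$. The base locus $\Sigma$ of $\varphi$ is the singular locus of $X=V(F)$, and one would like to list the homaloidal forms for which $\Sigma$ is small. For $n=2$ and $\Sigma$ finite, Dolgachev [Do, Theorem 4] found three curves: a conic, a triangle, and a conic with a tangent line. For $n\ge3$ and $\Sigma$ finite, Huh [Hu] showed that only quadrics occur, as conjectured by Dimca and Papadima [DP]. Siersma and Tibăr [ST] began the study of the case $\dim\Sigma=1$. They gave a formula for $\deg\varphi$ and treated cubic surfaces.

In this paper we settle the case $\dim\Sigma=1$ for all $n\ge4$, with no assumption on the degree or on the type of the singularities. **There are exactly nine such homaloidal hypersurfaces: five cubic threefolds and four cubic fourfolds** (Theorem 2). We also prove the sharp bound $n\le3s+2$ for homaloidal cubics whose singular locus is a linear space of any dimension $s$ (Theorem 1). We do not consider surfaces in $\mathbb P^3$ singular along a curve, where the degree is unbounded [CRS].

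## 1. Examples

**Example 1.** Let $P_0,\ldots,P_s$ be quadratic forms in $x_0,\ldots,x_s$ defining a Cremona transformation. Let $\Psi(x,z)$ be a cubic form of degree at most two in some further variables $z$, whose quadratic part in $z$ is nondegenerate for general $x$. Then
$$F=y_0P_0(x)+\dots+y_sP_s(x)+\Psi(x,z)$$
is homaloidal. Indeed, the value of $dF$ determines $x$ up to sign, then $z$, and then $y$.

**Example 2.** In particular, $F=y_0x_0^2+y_1x_0x_1+\Psi$ is homaloidal for the following $\Psi$.

| | $n=4$ | | $n=5$ |
|---|---|---|---|
| 2.1 | $x_1z^2+x_1^3$ | 2.5 | $x_1z_1^2+(x_0+x_1)z_2^2+x_1^3$ |
| 2.2 | $x_1z^2$ | 2.6 | $x_1z_1^2+(x_0+x_1)z_2^2$ |
| 2.3 | $x_0z^2+x_1^2z$ | 2.7 | $x_1z_1^2+x_0z_2^2+x_1^2z_2$ |
| 2.4 | $x_0z^2+x_1^3$ | 2.8 | $x_1z_1^2+x_0z_2^2+x_1^3$ |

Here $\Sigma$ is the line $x=z=0$, together with the line $x_0=y_1=z=0$ in cases 2.2 and 2.6. The only polar quadric of rank one is $x_0^2$. The number of lines in $\Sigma$ and the section of $X$ by $x_0=0$ therefore show that the eight cubics are projectively distinct.

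**Example 3.** The form $F=x_0x_1x_2-x_0x_3^2-x_1x_4^2$ is the well-known determinant of a symmetric $3\times3$ matrix with a zero off the diagonal. Its partials satisfy
$$F_2=x_0x_1,\qquad 4F_0F_2-F_4^2=4x_1F,\qquad 4F_1F_2-F_3^2=4x_0F.$$
They determine $(x_0,x_1)$ up to sign, and then the other variables. So $F$ is homaloidal. The locus $\Sigma$ consists of two conics meeting at a point, and $X$ is their join.

**Example 4.** In Example 1 take $P_0=x_0^2$, $P_1=x_0x_1$ and $P_i=x_0x_i+x_{i-1}^2$ for $2\le i\le s$ (compare [Hu, Example 18]). Take
$$\Psi=x_s^3+\sum_{i=0}^s l_i(x)z_i^2,$$
where the $l_i$ are independent linear forms, each involving $x_s$. At a singular point all the $x_i$ with $i<s$ vanish. If $x_s\ne0$, then $z=0$ and $\partial F/\partial x_s\ne0$. Hence $\Sigma$ is the linear space $x=z=0$ of dimension $s$, and $n=3s+2$. For $s=0$ this is the conic with a tangent line.

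## 2. The inverse transformation

From now on $F$ is an irreducible homaloidal form of degree $d\ge3$ on $V=\mathbb C^{n+1}$, and $e=d-1$. A star denotes projective duality.

We use three known facts. The degree of the polar map depends only on the reduced hypersurface [DP]. It cannot increase under specialization of the form [ST, §4]. Finally, by the classical theorem of Hesse and Gordan–Noether, the polar map of a ternary form is dominant unless the form is a product of concurrent lines.

By [EKP] (see [Do, Theorem 2]), the inverse of $d\ln F$ is $d\ln F_*$, where the *multiplicative Legendre transform* $F_*$ is a rational function of degree $d$ on $V^*$ satisfying
$$F_*(dF)=F^e.\tag{2.1}$$

Let $\Gamma\subset\mathbb P(V)\times\mathbb P(V^*)$ be the closure of the graph of $\varphi$. Write $\Gamma_\xi$ for its fibre over $\xi$, and $H_\xi$ for the hyperplane $\xi=0$. A point $x\in\Gamma_\xi$ lies in $H_\xi$ if and only if $x\in X$. This follows from Euler's formula, since $F$ vanishes to higher order than $dF$ along any arc centred on $X$. Thus $\Gamma_\xi\setminus H_\xi$ is identified with the fibre of $d\ln F$ over $\xi\in V^*$.

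The projection $\Gamma\to\mathbb P(V)$ is an isomorphism outside $\Sigma$, and conormal varieties have dimension $n-1$. Hence, for an irreducible $Z\subsetneq\mathbb P(V^*)$,
$$\text{if the conormal variety of $Z$ lies in $\Gamma$, then $Z^*\subset\Sigma$ or $Z^*=X$.}\tag{2.2}$$

On each component of the divisor of $F_*$ the map $\varphi^{-1}$ is the Gauss map, so (2.2) applies to these components. Their union contains $X^*$. Let $D_i=V(G_i)$, $1\le i\le m$, be the components other than $X^*$, and let $a_i$ be their multiplicities. Put
$$S_i=D_i^*\subset\Sigma,\qquad R=\prod_i G_i^{a_i}.$$
The form $G_i(\xi)$ depends only on the restriction of $\xi$ to the span of $S_i$. If $X^*$ is not a hypersurface, then $F_*=R$, and so the $S_i$ span $\mathbb P^n$.

**Lemma 1.** *Suppose that $X^*=V(G)$ is a hypersurface.*

(i) *We have $F_*=G^eR$. In particular $\deg R\equiv1 \pmod e$, and $R(dF)$ is an $e$-th power.*

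(ii) *The map $dF:V\to V^*$ is a finite étale cover over the set $\prod G_i\ne0$.*

(iii) *The Hessian determinant has the same prime factors as $\prod G_i(dF)$. There are exactly $m$ of them, and no prime divisor of $e$ divides all their degrees.*

*Proof.* The map $\varphi$ does not contract $X$, so it is a local isomorphism at a general point of $X$. Thus $F$ divides $G(dF)$ exactly once and divides no $G_i(dF)$. Now (2.1) gives (i), with $R(dF)=(F/G(dF))^e$.

Let $Y$ be the cover $r^e=R(\xi)$ of the set $\prod G_i\ne0$. It is irreducible by (i). The formula $x=r(e\,dG+G\,d\ln R)$ defines a morphism $Y\to V$ with $dF(x)=\xi$. Since $dF$ has degree $e$, this morphism is finite and birational onto the set $\prod G_i(dF)\ne0$. So it is an isomorphism, which proves (ii).

Since $\varphi^{-1}$ contracts $D_i$, every component of $G_i(dF)=0$ is contracted by $\varphi$, and hence lies in the Hessian hypersurface. Together with (ii), this gives the first assertion of (iii). If $h$ is a prime factor of the Hessian, then $h^e$ is an invariant unit on $Y$, hence a monomial in the $G_i(dF)$. The prime factors and the $G_i(dF)$ therefore generate multiplicative groups of the same rank. Finally, the unit $r$ has degree $\equiv1\pmod e$ on $V$. ∎

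For a general point $\xi$ of a subvariety $Z\subset\mathbb P(V^*)$, let $N_\xi\subset V$ be the annihilator of the tangent space to the cone over $Z$.

**Lemma 2.** *Let $\Gamma'\subset\Gamma$ be a prime divisor with image $Z$. If $\xi(x)=0$ on $\Gamma'$, then $\Gamma'$ is the conormal variety of $Z$. Otherwise each component of its general fibre, regarded in $(d\ln F)^{-1}(\xi)$, lies in a translate of $N_\xi$.*

*Proof.* For $x=d\ln F_*(\xi)$, the form $\sum x_i\,d\xi_i$ is closed and logarithmic. In the first case $x=t^{-k}\bar x$ with $k\ge1$, where $t$ is a local equation of $\Gamma'$ on the normalization and $\bar x$ is regular and nonzero. So $\sum\bar x_i\,d\xi_i$ restricts to zero on $\Gamma'$, which is the assertion.

In the second case the form restricts to $\sum\alpha_j\,dz_j$. Here the $z_j$ are local coordinates on the cone over $Z$, and the $\alpha_j$ are the coordinates of $x$ modulo $N_\xi$. Since the form is closed, the $\alpha_j$ are locally constant on the fibres. ∎

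The next lemma is our main geometric tool.

**Lemma 3.** *Let $Z$ be irreducible of codimension two, and let $\xi\in Z$ be general. Then $\Gamma_\xi\cap H_\xi$ is connected, and so is its preimage in the normalization of $\Gamma$. If it has more than one point, then it is the line $\mathbb P(N_\xi)$, and $Z^*\subset\Sigma$ or $Z^*=X$.*

*Proof.* The fibres of $\Gamma$ and of its normalization are connected by Zariski's theorem. We may assume that $\Gamma_\xi$ is a curve. It suffices to show that $\Gamma_\xi\setminus H_\xi$ is a disjoint union of copies of $\mathbb A^1$. Each of these has one place at infinity, so removing them preserves connectedness. The last assertion then follows from Lemma 2 and (2.2).

Take a general affine plane $\Pi\subset V^*$. It meets the cone over $Z$ transversally at a general point $\xi$. Its preimage $T$ under $d\ln F$ is a smooth surface, by Kleiman's theorem, and $T\to\Pi$ is a birational morphism. So $T$ is an open subset of an iterated blow-up of $\Pi$. The fibre over $\xi$ thus has smooth components meeting transversally. It also carries a morphism $\delta$ to the first exceptional curve $\mathbb P^1$. On each component, $\delta$ is constant or an open immersion.

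Let $\zeta_1,\zeta_2$ be affine coordinates on $\Pi$ centred at $\xi$, and write $\sum x_i\,d\xi_i=\beta_1d\zeta_1+\beta_2d\zeta_2$ on $T$. Let $C$ be a component of the fibre, with local equation $t$. By Lemma 2, $\beta=(\beta_1,\beta_2)$ embeds $C$ as a closed curve in $N_\xi\cong\mathbb C^2$. Write $\zeta_i=t^ku_i$, so that $\delta=(u_1:u_2)$ on $C$. The leading term of the identity $\sum d\beta_i\wedge d\zeta_i=0$ gives
$$u_1\,d\beta_1+u_2\,d\beta_2=0\quad\text{on }C.$$

Thus $\delta$ determines the tangent direction of $C$ in $N_\xi$. Two components that meet would be tangent, so the components are disjoint. If $\delta$ is constant on $C$, then $C$ is a line.

Otherwise $\tau=u_2/u_1$ identifies $C$ with an open subset of $\mathbb P^1$, and $d\beta=(-\tau,1)\kappa(\tau)\,d\tau$. This is a rational section of $\Omega^1_{\mathbb P^1}(-1)$, a line bundle of degree $-3$. It has no zeros on $C$ and has a pole at each missing point. Both of its components are exact and so have no residues, which forces every pole to have order at least three. Hence exactly one point is missing. ∎

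## 3. Cubics singular along a linear space

In this section $d=3$ and $s=\dim\Sigma$. Let $q_x$ be the Hessian quadratic form of $F$ at $x$. It depends linearly on $x$. We shall use its anisotropy over the function field $K=\mathbb C(V)$. For the role of anisotropy in the study of constant Hessian determinants, see de Bondt [dB].

**Lemma 4.** *At the generic point $x$, the form $q_x$ has no totally isotropic $K$-subspace of dimension $s+2$.*

*Proof.* Choose a subspace $A\subset V$ of codimension $s+1$ with $\mathbb P(A)\cap\Sigma=\emptyset$. An isotropic subspace of dimension $s+2$ would meet $A\otimes K$. This would give a rational section of
$$I=\{(x,v)\in\mathbb P^n\times\mathbb P(A):q_x(v)=0\}\longrightarrow\mathbb P^n.$$
Since $q_x(v)=2\,dF_v(x)$, the variety $I$ is a projective bundle over $\mathbb P(A)$. Its Chow ring is therefore generated by the two hyperplane classes. As $I$ has bidegree $(1,2)$, every $n$-cycle on $I$ has even degree over $\mathbb P^n$. So there is no section. ∎

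**Lemma 5.** *Suppose that all the $S_i$ lie in a linear space $\mathbb P(L)\subset\Sigma$ of dimension $s$. Write $F=\sum_{i=0}^s y_iQ_i(w)+\Psi(w)$, where $L=\{w=0\}$. Then, for general $w$, the forms $Q_i$ and $\Psi$ vanish on $M=\ker dQ_w$. Moreover $n\le3s+2$.*

*Proof.* The $S_i$ do not span $\mathbb P^n$, so $X^*$ is a hypersurface. Each $G_i(dF)$ is a polynomial in the $Q_j$. By Lemma 1, the Hessian determinant vanishes nowhere on a general fibre of $Q:V\to\mathbb C^{s+1}$.

Work at the generic point $x=(y,w)$. The subspace $L$ is totally isotropic for $q_x$, and $L^\perp/L=M$. By Lemma 4, the form $q_x|_M$ is anisotropic.

For $v\in L$, the form $(q_x+tq_v)|_M$ is nondegenerate for every $t$. So the self-adjoint operator representing $q_v|_M$ with respect to $q_x|_M$ is nilpotent. If this operator were nonzero, the image of its last nonzero power would be isotropic. Hence $q_v|_M=0$, that is, all the $Q_i$ vanish on $M$.

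It follows that $Q$ is constant on $w+M$. The same argument now applies to $v\in M$, and gives $\Psi|_M=0$.

Thus $F$ vanishes on $L\oplus M$, a space of dimension $n-s$. The $s+1$ normal derivatives of $F$ cut out in it a cone of dimension at least $n-2s-1$, which consists of singular points. Hence $n-2s-1\le s+1$. ∎

**Theorem 1.** *Let $F$ be a homaloidal cubic whose singular locus is, as a set, a linear space of dimension $s$. Then $n\le3s+2$. Equality occurs for every $s\ge0$.*

*Proof.* If $F$ is reducible, then $s\ge n-2$. Otherwise apply Lemma 5. Equality holds in Example 4. ∎

## 4. Linear sections

In this section $n\ge4$, $\dim\Sigma=1$, and $X^*$ is a hypersurface. We bound $n$ and $d$ by Hodge theory. For isolated singularities, bounds of this kind were obtained from the spectrum in [SST].

We use Brylinski's results on the Radon transform [Br]. This transform preserves perversity modulo constant sheaves, and away from the zero sections it acts on characteristic cycles by projective duality. It sends a nonconstant simple perverse sheaf of geometric origin to the direct sum of one simple perverse sheaf and shifts of constant sheaves. By [Sa], this decomposition is compatible with Hodge structures.

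Let $U=\mathbb P^n\setminus X$. Let $\Lambda\subset\mathbb P(V^*)$ be a general line, and let $B\cong\mathbb P^{n-2}$ be the base of the corresponding pencil of hyperplanes. Then $X\cap B$ is smooth.

**Lemma 6.** *Let $\mathcal M$ be the intersection complex of $X$, or of a nontrivial rank one local system on $U$. There is a simple Hodge module $\mathcal M'$, with support $X^*$ or $\mathbb P(V^*)$ and of generic rank one on its support, with the following property. As $\Lambda$ varies, $H^*(B,\mathcal M)$ is, up to shift and twist, a direct summand of the sum of $H^*(\Lambda,\mathcal M')$ and a constant variation of Hodge structure.*

*Proof.* Let $\mathcal M'$ be the nonconstant summand of the Radon transform of $\mathcal M$. The cohomology of the transform over $\Lambda$ is the cohomology of $\mathcal M$ on the blow-up of $\mathbb P^n$ along $B$. This contains $H^*(B,\mathcal M)$ as a direct summand.

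The characteristic cycle of $\mathcal M'$ contains the conormal variety of $X^*$ with multiplicity one. So either $\mathcal M'$ has rank one on $X^*$, or it has full support.

In the latter case, note that $\mathcal M$ is a subquotient of $Rj_*\mathcal L[n]$, where $j:U\to\mathbb P^n$ and $\mathcal L$ has rank one. Modulo a constant complex, the transform of $Rj_*\mathcal L$ has stalk $H^*(U,U\cap H;\mathcal L)$ at a general hyperplane $H$. By [DP, Theorem 1], $U$ is obtained from $U\cap H$, up to homotopy, by attaching $\deg\varphi=1$ cell. This stalk is therefore one-dimensional. ∎

**Lemma 7.** *We have $(n-1)(d-2)<2d$. In particular, if $d\ge4$, then $n=4$ and $d\le5$.*

*Proof.* Let $J$ be the Jacobian ring of $f=F|_B$. It is Gorenstein, with socle in degree $(n-1)(d-2)$. Suppose that this degree is at least $2d$.

If $d$ divides $n-1$, consider the primitive cohomology of $X\cap B$. Otherwise consider a suitable eigenspace in the cohomology of the cyclic cover $t^d=f$. By [Gr], we obtain in this way a summand of some $H^*(B,\mathcal M)$ with Hodge components $J_0,J_d,J_{2d},\ldots$. The derivative of the period map is multiplication by the first-order variations of $f$. These include the products $lg$, where $l$ is linear and $g=\partial_vF|_B$.

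Some such $g$ is nonzero in $J$. Otherwise $\varphi|_B$ would be a morphism of degree $e^{n-2}>1$ onto a linear space, whereas it is generically injective. By Gorenstein duality, $gJ_1\ne0$ and $gJ_{d+1}\ne0$. So the derivative of the period map is nonzero on both $J_0$ and $J_d$, and the nonconstant part of the variation has at least three Hodge types.

But $\mathcal M'|_\Lambda$ is either the intersection complex of a unitary rank one local system on a curve, or a sheaf of one Hodge type on a finite set. Its cohomology groups have at most two Hodge types. This contradicts Lemma 6. ∎

**Lemma 8.** *Let $n=4$ and $d\ge4$. Then $\partial_pF$ is not a power of a linear form for any $p\in\Sigma$.*

*Proof.* Otherwise $F=yx_0^e+\Psi(x_0,\ldots,x_3)$. Then $X\setminus\{x_0=0\}\cong\mathbb A^3$, and $\Sigma\subset\{x_0=0\}$. We show that the smooth plane curve $C=X\cap B$ is hyperelliptic, which is impossible for $d\ge4$.

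Let $H$ be a general hyperplane. By the Lefschetz theorem, the smooth surface $X_0=(X\cap H)\setminus\{x_0=0\}$ is simply connected. Consider the sections of $X\cap H$ by the planes through a general line of $H\cap\{x_0=0\}$, omitting the plane $x_0=0$. They form a Lefschetz fibration over $\mathbb A^1$ with general fibre $C$. Its total space is smooth and contains $X_0$ as a dense open set, so it is simply connected. Hence the vanishing cycles generate $H_1(C,\mathbb Z)$.

The planes tangent to $X$ at a smooth point form an irreducible family. So, as $B$ varies, the vanishing cycles are conjugate up to sign. It follows that the monodromy representation $H_1(C,\mathbb Q)$ is absolutely irreducible, with infinite image.

Apply Lemma 6 to the intersection complex of $X$ with rational coefficients. The local system underlying $\mathcal M'$ has monodromy $\pm1$. If its support were $X^*$, then $H^*(\Lambda,\mathcal M')$ would have finite monodromy. So it defines a double cover of $\mathbb P(V^*)$. We obtain an equivariant embedding
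$$\iota:H_1(C,\mathbb Q)\longrightarrow H_1(C',\mathbb Q),$$
where $C'$ is the induced smooth double cover of $\Lambda$.

By biduality, the planes $B$ tangent to $X$ correspond to the lines $\Lambda$ tangent to $X^*$. A small loop around this divisor acts on $C$ by the Dehn twist in a vanishing cycle $\delta$. It must then act nontrivially on $H_1(C')$. So $X^*$ is in the branch locus, and the loop acts on $C'$ by the Dehn twist in a cycle $\delta'$.

This twist minus the identity has rank one, so $H_1(C,\mathbb Q)$ occurs only once in $H_1(C',\mathbb Q)$. By the theorem of the fixed part, $\iota$ is a morphism of Hodge structures.

Scale $\iota$ so that $\iota\delta=\delta'$. The Picard–Lefschetz formula gives $\langle\iota a,\iota\delta\rangle=\langle a,\delta\rangle$ for all $a$. The conjugates of $\delta$ generate $H_1(C,\mathbb Z)$, so $\iota$ is an isometric embedding of integral lattices. Thus $\operatorname{Jac}(C)$ is a principally polarized direct factor of $\operatorname{Jac}(C')$. Jacobians are indecomposable, so the two are isomorphic. Torelli's theorem gives $C\cong C'$. ∎

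## 5. Hypersurfaces singular along a curve

In the lemmas of this section $n\ge4$ and $\dim\Sigma=1$. Then $X$ is normal, and it is not a cone. Each $S_i$ is a point or a curve other than a line.

**Lemma 9.** *One of the following holds:*

(i) *all the $S_i$ are points, and the line through any two of them lies in $\Sigma$;*

(ii) *$m=1$, and $S_1$ is a curve spanning a $\mathbb P^3$;*

(iii) *the $S_i$ span a plane, and one of them is a curve;*

(iv) *$n=4$, $X^*$ is a surface, and $X$ is the join of two curves $S_i,S_j$, where either $i=j$ or neither curve spans $\mathbb P^4$.*

*Proof.* If all the $S_i$ are points, apply Lemma 3 to $D_i\cap D_j$ to obtain (i). Otherwise let $C$ be a curve among the $S_i$ whose span has the largest dimension. Let $p\in C$ be general, and let $\Lambda_p\cong\mathbb P^{n-2}$ be the space of hyperplanes containing the tangent line $T_p$.

Suppose that $\Lambda_p$ contains a hypersurface whose general member does not contain $C$ and is tangent to some $S_j$ at a point $q\ne p$. As $p$ varies, these hypersurfaces sweep out a variety $Z$ of codimension two. For general $\xi\in Z$ we have $p,q\in\Gamma_\xi\cap H_\xi$. By Lemma 3, $Z^*$ is swept out by the lines $pq$. It cannot lie in $\Sigma$, so it equals $X$. This gives (iv), provided that we take $S_j=C$ when $C$ spans $\mathbb P^4$.

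It remains to find such a hypersurface when (ii) and (iii) fail.

If $C$ spans at least a $\mathbb P^4$, take the dual of the projection of $C$ from $T_p$. If $C$ spans a $\mathbb P^3$ and there is another $S_j$, take a hypersurface contained in $\Lambda_p\cap D_j$.

Suppose that $C$ spans a plane $P$ and $S_j\not\subset P$. If the projection of $S_j$ from $T_p$ is a point or a nonlinear curve, take its dual. If it is a line, then $S_j$ is a plane curve whose plane meets $P$ in a line, and $T_p$ meets that line at a general point. A tangent line $T_q\not\subset P$ of $S_j$ passes through this point. Take the hyperplanes containing $T_p$ and $T_q$. ∎

**Lemma 10.** *If $X^*$ is not a hypersurface, then $F$ is as in Example 3.*

*Proof.* The $S_i$ span $\mathbb P^n$. They are not all points, because $X^*\subset\bigcup D_i$ and $X^*$ lies in no hyperplane. So we are in case (iv), and $X$ is the join of curves $C$ and $C'$ which together span $\mathbb P^4$.

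Let $p\in C$ be general. Its multiplicity $\mu$ on $X$ is less than $d$. Choose affine coordinates $t,w,u_1,u_2$ at $p$ in which $C$ is given by $w=t^2+O(t^3)$ and $u=O(t^3)$. The tangent cone of $X$ at $p$ is given by a ternary form $f(w,u)$. This form vanishes on the projection of $C'$ from $T_p$, which is a nonlinear curve.

Using the weights $1,2,2,2$, specialize $F$ to the form of degree $d$ with affine equation $f(w-t^2,u)$. Let $(\omega_0,\omega_1,\omega_2)$ be the value of $d\ln f$ at $(w-t^2,u)$. The polar map of the specialized form is
$$(d-\mu+t^2\omega_0:-2t\omega_0:\omega_0:\omega_1:\omega_2).$$
It has the same degree as the polar map of $f$, which is dominant. So $f$ is homaloidal. By [DP] and [Do, Theorem 4], the projection of $C'$ from $T_p$ is a conic.

This projection is birational on $C'$. Indeed, suppose that a general $q\in C'$ has the same image as another point $q'$. The hyperplane spanned by $T_p$ and $T_q$ is a general point of $X^*$, and it is tangent to $C'$ at $q'$ as well. By Lemma 3 the points $p,q,q'$ are collinear, contrary to the trisecant lemma.

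Suppose that $C'=C$. Then $T_q$ meets $C$ only at $q$, since any other intersection point would have the same image on the conic. So $C$ is a rational normal quartic, and $X$ is its secant cubic. By $\mathrm{PGL}_2$-invariance, $F_*$ is a power of the equation of the sextic $C^*$. This is impossible, as $\deg F_*=3$.

So $C'\ne C$. Since $C'$ is not in the span of $C$, it misses $T_p$, and hence is itself a conic. By symmetry, so is $C$. Their planes meet at one point $o$. In suitable coordinates the join is
$$abc=bu^2+av^2,\qquad (bc-v^2)^2=aub^2,\qquad\text{or}\qquad (c^2-au-bv)^2=4aubv,$$
according as both, one or neither of the conics passes through $o$. The second is singular along $b=v=0$, and the third along $c=au-bv=0$. The first is Example 3. ∎

**Lemma 11.** *If $X^*$ is a hypersurface, then the $S_i$ are collinear points.*

*Proof.* We have $d\le5$ by Lemma 7. All congruences below are modulo $e$.

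*Step 1. In cases* (ii) *and* (iii) *of Lemma 9, let $C=S_1$ be a curve. Then either $a_1\equiv0$, or $C$ is planar and $a_1\equiv1$.*

Let $\mathbb P(L)\ne\mathbb P^n$ be the span of the $S_i$. Write $\xi=(\eta,\zeta)$ with $\eta=\xi|_L$, so that $R=R(\eta)$. Let $g$ be the part of $G$ of highest degree in $\zeta$. This degree is positive, since $X^*$ is not a cone. So $\Phi=g^eR$ is homogeneous in $\eta$ of some degree $k\le1$, with $k\equiv1$.

The solution $x=F_*^{1/e}\,d\ln F_*$ of the equation $dF(x)=(t\eta,\zeta)$ is
$$x=t^{k/e-1}\bigl(\Phi^{1/e}\,d_\eta\ln\Phi+O(t)\bigr).$$
As $t\to0$ it tends to infinity, while $dF(x)$ stays bounded. Hence, for fixed general $\zeta$, the polar map $\tau$ of $\Phi(\cdot,\zeta)$ takes values in $\Sigma$.

Suppose that $a_1\not\equiv0$. Then $G_1$ occurs in $\Phi$, so the image of $\tau$ contains $C$, and therefore equals $C$. The function $f=\Phi^{1/k}$ has degree one in $\eta$. So $\eta\cdot df=f$ and $\eta\cdot d(df)=0$. These identities show that $df=\gamma(\tau)$ is locally a function of $\tau$ alone, and that $\eta\cdot\gamma'(\tau)=0$.

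The general fibre of $\tau$ thus consists of hyperplanes. Only one of them passes through a general point, so they form a pencil. Hence the vectors $\gamma'(\tau)$ span a two-dimensional space, and $C$ is planar. Moreover, $df=\gamma(\tau)$ is finite and nonzero at a general point of $D_1$. So $G_1$ has exponent one in $f$, and $a_1\equiv k\equiv1$.

*Step 2. Cases* (ii) *and* (iii) *do not occur.*

In case (ii) we have $a_1\deg G_1\equiv1$, which contradicts Step 1. In case (iii) let $P=\mathbb P(L)=\{w=0\}$, with coordinates $y$. Then $G_i(dF)=G_i(\partial_yF)$.

Suppose that $P\subset X$. The part of $F$ which is linear in $w$ is nonzero and vanishes for $y\in C$. So its polar map in $y$ is dominant for general $w$. Then $R(dF)$ has order $\deg R\equiv1$ along $P$, contrary to Lemma 1.

Suppose that $P\not\subset X$. Then $F|_P=q^2l$, where $C=V(q)$ is a conic, $d\in\{4,5\}$ and $\deg l=d-4$. The other $S_i$ are points. On $P$ we have $\partial_yF=qv$, with $v=2l\,dq+q\,dl$. For $i\ne1$ the form $G_i(v)$ is not divisible by $q$. For the dual conic, suitably normalized,
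$$G_1(v)=8(d-2)\,l^2q+O(q^2).$$
So $R(dF)|_P$ has order $\deg R+a_1$ along $C$, and Lemma 1 gives $a_1\equiv-1$. Since $e\ge3$, this contradicts Step 1.

*Step 3. The points $S_i$ are collinear.*

Suppose that $S_1,S_2,S_3$ span a plane $P$. Then $\Sigma$ contains the triangle $\Delta$ with these vertices. If $d=3$, all the partials of $F$ vanish on $P$, which is absurd. So $n=4$ and $d\in\{4,5\}$. Let $\xi$ be a general point of the line $P^*$. We show that the loop $\Delta$ is both trivial and nontrivial in $\pi_1(\Gamma_\xi)$.

Let $\tilde\Gamma$ be the normalization of $\Gamma$. Its fibre $\tilde\Gamma_\xi$ is simply connected. Indeed, the preimage of a small ball about $\xi$ is normal and retracts onto this fibre, and it contains, as a dense Zariski open set, the ball minus a set of codimension two.

The proper transform of the hyperplane $D_i$ is a section of $\tilde\Gamma$ over $D_i$. By Lemma 3, over a general point of $D_i\cap D_j$ the two sections are joined by a connected set lying over the line $S_iS_j$. Passing to the limit, the same holds over $\xi$. So a loop going once around $\Delta$ lifts to $\tilde\Gamma_\xi$, and is trivial in $\Gamma_\xi$.

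Now consider a two-dimensional component of $\Gamma_\xi$. By Lemma 2 and (2.2), it is not contained in $H_\xi$, and it lies in a hyperplane $\Pi\supset P$. The function $F/\xi^d$ is critical along it. So $F-c\xi^d$ is singular along it, for some constant $c\ne0$.

The form $F-c\xi^d$ does not vanish on $\Pi$. Otherwise $F=x_0^d+x_1A$ with $P=\{x_0=x_1=0\}$, and $F$ specializes to $x_0^d+x_1A|_P$. The ternary form $A|_P$ is nonzero and vanishes on $\Delta$, so the specialized polar map is dominant. It is invariant under multiplication of $x_0$ by $e$-th roots of unity, so its degree is at least $e$. This is impossible.

Hence the surface components belonging to a given pair $(\Pi,c)$ have total degree at most $d/2$, and so at most two. Their union meets $H_\xi$ in a plane curve of degree at most two, which is connected and simply connected. Unions belonging to different pairs meet only in $H_\xi$.

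Thus $\Gamma_\xi$ is obtained from the curve $\Gamma_\xi\cap H_\xi\supset\Delta$ by attaching surfaces along connected, simply connected subsets, and then curves along finite sets. By van Kampen's theorem, $\pi_1(\Delta)$ injects into $\pi_1(\Gamma_\xi)$. This is the required contradiction. ∎

**Lemma 12.** *If $X^*$ is a hypersurface, then $d=3$.*

*Proof.* Otherwise $n=4$ and $e\in\{3,4\}$. Write $S_i=\{p_i\}$, so that $G_i(dF)=\partial_{p_i}F$. If $m=1$, Lemma 1(iii) shows that $\partial_{p_1}F$ is a power of a linear form, contrary to Lemma 8.

So $m\ge2$, and the $p_i$ span a line $\ell\subset\Sigma$. For $p\in\ell$ write $\partial_pF=AB_p$, where the $B_p$ form a pencil of degree $b\ge1$ without fixed components. The $B_{p_i}$ are pairwise coprime, and the Hessian has only $m$ prime factors $h_1,\ldots,h_m$. So, after renumbering, $B_{p_i}$ is a power of $h_i$, and $A$ is a monomial in the $h_i$.

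If $b=e$, some $h_i$ is linear by Lemma 1(iii). If $b=e-1$, then $A=h_i$ is linear for some $i$. In both cases $\partial_{p_i}F=h_i^e$, contrary to Lemma 8. So either $b=1$, or $(e,b)=(4,2)$. In the latter case some $h_i$ is linear, and $A$ is not a square by Lemma 8.

Let $y_0,y_1$ be suitable coordinates on $\ell$, and put $\eta_i=\partial_iF=\partial F/\partial y_i$. Two cases remain.

(a) *The forms $\eta_0,\eta_1$ depend only on two linear forms $x_0,x_1$.* Since they vanish on $\ell$, we may assume that $x_0|_\ell=0$. If $x_1|_\ell\ne0$, we may take $x_1=y_1$. Then $\partial_1\eta_0=\partial_0\eta_1=0$, so $\eta_0$ is a multiple of $x_0^e$, contrary to Lemma 8.

Hence $F=y_0\eta_0+y_1\eta_1+\Psi(x_0,x_1,z)$. Its Hessian is divisible by $\Psi_{zz}$ and involves only $x_0,x_1$. So $\Psi$ is quadratic in $z$. As $d\ge4$, the plane $x_0=x_1=0$ lies in $\Sigma$, a contradiction.

(b) *We have $\eta_0=x_0^2q$ and $\eta_1=q^2$, with $q$ an irreducible quadric.* The identity $\partial_1\eta_0=\partial_0\eta_1$ gives first $\partial_1q=0$, and then $\partial_1x_0=\partial_0q=0$. So $q$ is a nondegenerate form in the three remaining variables $w$.

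By Lemma 1(ii), $\partial_wF$ maps each component of a general fibre of $(\eta_0,\eta_1)$ isomorphically onto $\mathbb C^3$. If $\partial_0x_0\ne0$, these components are products of a smooth affine quadric surface and a line, which are not contractible. So $x_0=x_0(w)$, the affine conics $\{x_0=c,\ q=c'\}$ are parabolas, and $F=y_0\eta_0+y_1\eta_1+\Psi(w)$.

The same isomorphism says that, for a general linear form $\zeta$, the function $\Psi-\zeta$ has just one critical point on such a parabola. So $\Psi$ has degree at most two in the parameter of the parabola. In other words, the curve $\Psi=0$ meets a general conic $q=\lambda x_0^2$ with multiplicity at least $2d-2$ at the base point $o$ of this pencil.

Two of these conics meet with multiplicity four, so $\Psi$ is singular at $o$. The forms $\eta_0,\eta_1$ are also singular there. Hence the plane spanned by $\ell$ and $o$ lies in $\Sigma$, a contradiction. ∎

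**Theorem 2.** *Let $n\ge4$, and let $F(x_0,\ldots,x_n)$ be a form whose singular locus in $\mathbb P^n$ has dimension at most one. Then $F$ is homaloidal if and only if, after a linear change of variables, it is one of the following:*

(i) *a nondegenerate quadratic form;*

(ii) *one of the five cubics of Examples 2.1–2.4 and 3, with $n=4$;*

(iii) *one of the four cubics of Examples 2.5–2.8, with $n=5$.*

*Proof.* These forms are homaloidal by Section 1. Conversely, by [Hu] we may assume that $d\ge3$ and $\dim\Sigma=1$. By Lemmas 10–12 we may also assume that $X^*$ is a hypersurface, that $d=3$, and that the $S_i$ are collinear points.

These points lie on a line $\ell\subset\Sigma$. For $m\ge2$ this is Lemma 9. For $m=1$, Lemma 1(iii) gives $F=yx_0^2+\Psi$ with $\Psi$ independent of $y$, so $\Sigma$ is a cone with vertex $S_1$.

Apply Lemma 5 to $\ell$. We get $n\le5$, and the general fibre of $(Q_0,Q_1)$ is a union of affine spaces of codimension two. So the general member of the pencil $\langle Q_0,Q_1\rangle$ contains a moving hyperplane. Its moving part is irreducible, because $\varphi$ is birational. Hence the pencil is $\langle Ax_0,Ax_1\rangle$ for some linear form $A$.

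The forms $A,x_0,x_1$ are constant on the affine spaces above, so they are linearly dependent. We may therefore take $A=x_0$. By Lemma 5, $F$ vanishes on $x_0=x_1=0$. Absorbing multiples of $x_0^2$ and $x_0x_1$ into $y_0$ and $y_1$, we obtain
$$F=y_0x_0^2+y_1x_0x_1+x_0q_0(z)+x_1q_1(z)+x_1^2\,l(z)+\beta x_1^3,$$
where $z$ stands for $n-3\le2$ variables.

A common zero of $q_0$ and $q_1$ would span with $\ell$ a plane in $\Sigma$. Hence $x_0q_0+x_1q_1=\sum l_j(x)z_j^2$ in suitable coordinates, with the $l_j$ linearly independent.

The shape of $F$ is preserved by rescalings and by the substitutions $x_1\mapsto x_1+\lambda x_0$ and $z\mapsto z+x_1v$. For $n=4$ we can thus make $l_1$ equal to $x_1$ or $x_0$. For $n=5$ we can make $(l_1,l_2)$ equal to $(x_1,x_0+x_1)$ or $(x_1,x_0)$. Completing squares removes from $l$ every $z_j$ with $l_j\ne x_0$.

If no $l_j$ equals $x_0$, we reach $l=0$ and $\beta\in\{0,1\}$. This gives 2.1, 2.2, 2.5 and 2.6. If some $l_j$ equals $x_0$ and $l\ne0$, we can remove $\beta$, which gives 2.3 and 2.7. If some $l_j$ equals $x_0$ and $l=0$, then $\beta\ne0$, since otherwise $\dim\Sigma\ge2$. This gives 2.4 and 2.8. ∎

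**Corollary.** *Up to projective equivalence there are exactly six normal homaloidal hypersurfaces in $\mathbb P^4$: the smooth quadric and five cubics.*

Theorems 1 and 2 suggest the following statement, which would be optimal for every $s$ by Example 4.

**Conjecture.** *If a homaloidal hypersurface of degree at least three in $\mathbb P^n$ has a singular locus of dimension $s$, then $n\le3s+2$.*

For $s=0$ this is Huh's theorem. We have proved it for $s=1$, and for every $s$ when $X$ is a cubic with linear singular locus. We do not have a proof in general.
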